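\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\DHS}{\mathsf{DHS}}
\newcommand{\DHSS}{\mathsf{DHS}_{\mathit{simple}}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\EXP}{\textsc{Expspace}}
\newcommand{\TWOEXP}{\textsc{2Expspace}}
\newcommand{\TOWER}{\textsc{Tower}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\bigcirc_{#1}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Eb}{\overline{E}}
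\newcommand{\Xb}{\overline{X}}
\newcommand{\fm}[1]{\mathit{#1}}
\newcommand{\op}{\mathsf{o}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\lft}{{\triangleleft}}
\newcommand{\rgt}{{\triangleright}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The exact complexity of Interval Temporal Logic\\ and of its quantitative extension over infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Difference $\HS$ ($\DHS$), introduced by Bozzelli and Peron, extends Halpern and Shoham's interval temporal logic $\HS$ over infinite words by constraints on the difference between two interval lengths. Satisfiability and model checking (MC) for its maximal decidable fragment $\DHSS$ were known to be \TWOEXP-hard, with only a non-elementary upper bound. We prove that both problems are \TWOEXP-complete. More generally, we determine their complexity for every choice of the modalities that may carry constraints. The decidable cases are \EXP-complete if all the constrained modalities leave the same endpoint of the interval fixed, and \TWOEXP-complete otherwise. In particular, both problems are \EXP-complete for full $\HS$ under the trace-based semantics. Finally, we show that the choice of semantics is essential: under the state-based semantics, MC for $\HS$ is \TOWER-complete.
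\end{abstract}

\section{Introduction}

\emph{Interval temporal logics} evaluate formulas on stretches of time, whereas point-based logics such as $\LTL$ evaluate them on single instants. The standard example is Halpern and Shoham's logic $\HS$~\cite{HS91}, whose modalities correspond to Allen's relations between intervals~\cite{All83}. It is undecidable over arbitrary interval labellings. Decidability is regained under the \emph{homogeneity assumption}, by which a proposition is true on an interval exactly when it is true at each of its points.

Model checking (MC) of finite Kripke structures against $\HS$ has been studied under three homogeneous semantics~\cite{MMMPP16,BMMPS19a}. Time branches in both directions in the \emph{state-based} semantics, only towards the future in the \emph{computation-tree-based} one, and not at all in the \emph{trace-based} one. The known decision procedures for the full logic are non-elementary, while the known lower bound is \EXP~\cite{BMMPS19b}. The non-elementary lower bounds of~\cite{BMP21} concern the certificates used by a family of algorithms, and not the problem itself. Exact bounds are available for fragments. Over finite words, the logic of sub-intervals is \textsc{Pspace}-complete~\cite{BMMPS22}, and the logic of prefixes, sub-intervals and the relation \emph{meets} is \EXP-complete~\cite{BMPS24}. The result closest to ours is due to Della Monica, Montanari, Puppis and Sala~\cite{DMPS23}, who proved that finite satisfiability for the logic $\mathsf{BE}$ of prefixes and suffixes is \EXP-complete. That logic has neither modalities that enlarge the current interval nor quantitative constraints. To our knowledge, the complexity of full $\HS$ has remained open under all three semantics.

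Bozzelli and Peron~\cite{BP22} added quantitative constraints to the trace-based semantics. In their logic $\DHS$, a modality can bound the change in the length of the interval. They proved that constraints on any of the relations \emph{meets}, \emph{before}, \emph{overlaps}, or their inverses, cause undecidability. For the remaining fragment $\DHSS$ they obtained decidability, with a non-elementary procedure, and \TWOEXP-hardness. They also proved \EXP-completeness for the fragment of $\DHSS$ that uses only the relations $A$, $B$, $\Bb$ and has no equality constraints.

In this paper, we close these gaps for the trace-based and the state-based semantics. We show that satisfiability and MC for $\DHSS$ are \TWOEXP-complete. They become \EXP-complete if constants are written in unary, or if constraints occur only on $B,\Bb$, or only on $E,\Eb$; equality constraints and all unconstrained modalities are allowed. Every other decidable choice of constrained modalities is \TWOEXP-complete (Theorem~\ref{thm:main}). In particular, full $\HS$ over traces is \EXP-complete. We then prove that MC for $\HS$ under the state-based semantics is \TOWER-complete (Theorem~\ref{thm:state}), so no elementary procedure exists in that setting.

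The upper bounds rest on a counting lemma. We arrange the truth values of the subformulas in a two-dimensional table, as in Venema's geometric view of $\HS$~\cite{Ven90} and in the compass structures of~\cite{BMMPS22,BMPS24}. We show that, beyond any given position, this table has few distinct rows. The principle that homogeneity leaves little freedom to overlapping intervals also underlies~\cite{DMPS23}, where it yields a normal form of bounded modal depth. Here it yields an automaton directly. Our lower bounds use the two-level counters of~\cite{BP22} and Stockmeyer's nested counters~\cite{Sto74}. The new ingredient in the state-based bound is a way to compare two distant counters by extending a path at both ends.

\section{Preliminaries}\label{sec:prelim}

A \emph{trace} is an infinite word $w=w(0)w(1)\ldots$ over $2^{\AP}$, where $\AP$ is a finite set of propositions. We write $\Lang(\varphi)$ for the set of traces satisfying a formula $\varphi$, and call $\varphi$ \emph{satisfiable} if this set is non-empty.

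\head{Kripke structures.} A Kripke structure $\Ku$ is a finite directed graph with an initial state, in which every state has a successor and is labelled by a subset of $\AP$. Its infinite paths from the initial state induce a set $\Lang(\Ku)$ of traces. MC asks whether $\Lang(\Ku)\subseteq\Lang(\varphi)$. For an alphabet $\Sigma$ and $a\in\Sigma$, let $\Ku_{\Sigma,a}$ be the complete graph on $\Sigma$, loops included, with initial state $a$ and with each letter labelled by itself.

\head{Tiling problems.} Let $\fm{tow}(0,n)=n$ and $\fm{tow}(k+1,n)=2^{\fm{tow}(k,n)}$. An instance consists of a finite set $\cT$ of tiles, relations $H,V\subseteq\cT^2$, tiles $d_{\fm{in}},d_{\fm{acc}}$, and positive integers $n,h$ in unary. A \emph{tiling} fills a grid with $\fm{tow}(h,n)$ columns and any finite positive number of rows. Horizontal neighbours must be in $H$ and vertical neighbours in $V$; the first row must start with $d_{\fm{in}}$ and the last row must end with $d_{\fm{acc}}$. By the standard encoding of space-bounded computations~\cite{vEB97}, the existence of a tiling is $h$-\EXP-hard for each fixed $h$. When $h$ is part of the input, it is hard under elementary reductions for the class \TOWER\ of~\cite{Sch16}.

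\subsection{Allen's relations and the logic $\HS$}

An interval $I=[i,j]$, with $i\le j$, has length $|I|=j-i+1$. It is related to $[i',j']$ by
\[
\begin{array}{lll}
A \text{ if } j=i', & B \text{ if } i=i',\ j'<j, & D \text{ if } i<i',\ j'<j,\\
L \text{ if } j<i', & E \text{ if } i<i',\ j'=j, & O \text{ if } i<i'<j<j'.
\end{array}
\]
The inverse of $X$ is written $\Xb$. Formulas of $\HS$ are built from $\top$ and $\AP$ with Boolean connectives and a modality $\dm{X}$ for each of these twelve relations. On a trace $w$, a proposition $p$ holds at $I$ if $p\in w(k)$ for all $k\in I$, and $\dm{X}\psi$ holds at $I$ if $\psi$ holds at some $J$ with $I\,X\,J$. The trace satisfies a formula if the formula holds at $[0,0]$. We write $[X]$ for $\neg\dm{X}\neg$ and use the abbreviations
\[
\begin{array}{l}
\fm{pt}=\neg\dm{B}\top,\qquad
\fm{left}(\psi)=(\fm{pt}\wedge\psi)\vee\dm{B}(\fm{pt}\wedge\psi),\qquad
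\fm{right}(\psi)=(\fm{pt}\wedge\psi)\vee\dm{E}(\fm{pt}\wedge\psi),\\[2pt]
\dm{\fm{sub}}\psi=\psi\vee\dm{B}\psi\vee\dm{E}\psi\vee\dm{B}\dm{E}\psi,\qquad
\dm{\fm{sup}}\psi=\psi\vee\dm{\Bb}\psi\vee\dm{\Eb}\psi\vee\dm{\Bb}\dm{\Eb}\psi .
\end{array}
\]
Thus $\fm{pt}$ holds at singletons, and $\fm{left}$ and $\fm{right}$ evaluate $\psi$ at an endpoint. The modalities $\dm{\fm{sub}}$ and $\dm{\fm{sup}}$ range over all sub-intervals and all super-intervals.

We use two known facts about the fragment $\mathsf{AB}$, whose only modalities are $\dm{A}$ and $\dm{B}$. An $\LTL$ formula $\alpha$ translates in linear time into an $\mathsf{AB}$ formula that holds at $[i,i]$ iff $\alpha$ holds at position $i$~\cite{BMMPS19a}. Satisfiability and MC for $\mathsf{AB}$ over traces are \EXP-hard (see~\cite[Section~5]{BP22}).

\section{Difference Interval Temporal Logic}\label{sec:dhs}

The logic $\DHS$~\cite{BP22} adds the modalities $\dm{X}_{\Delta\sim c}$, where ${\sim}\in\{<,\le,=,\ge,>\}$ and $c\in\mathbb{Z}$. The formula $\dm{X}_{\Delta\sim c}\psi$ holds at $I$ if $\psi$ holds at some $J$ with $I\,X\,J$ and $|J|-|I|\sim c$. A formula without equality constraints is \emph{monotonic}. Let $\|\varphi\|$ be the number of distinct subformulas of $\varphi$. As in~\cite{BP22}, constants are written in binary unless stated otherwise, and the size of $\varphi$ is $\|\varphi\|$ times the number of bits of its largest constant. Our complexity results also hold if size is measured by the written length of the formula.

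For a set $\cX$ of Allen's relations, $\DHS[\cX]$ is the fragment that has all unconstrained modalities, and constrained ones only for $X\in\cX$. Thus $\HS=\DHS[\emptyset]$ and $\DHSS=\DHS[\{B,\Bb,E,\Eb,D,\Db\}]$. If $\cX$ contains any of the other six relations, both problems are undecidable~\cite[Section~4]{BP22}. Our main result covers all the remaining sets.

\begin{theorem}\label{thm:main}
Let $\cX\subseteq\{B,\Bb,E,\Eb,D,\Db\}$. Satisfiability and MC for $\DHS[\cX]$ are
\begin{enumerate}
\item \EXP-complete if $\cX\subseteq\{B,\Bb\}$ or $\cX\subseteq\{E,\Eb\}$;
\item \TWOEXP-complete otherwise, already for monotonic formulas.
\end{enumerate}
If constants are written in unary, the problems are \EXP-complete for every such $\cX$.
\end{theorem}

The \EXP\ lower bounds are inherited from $\mathsf{AB}$. We prove the upper bounds in Section~\ref{sec:upper} and the \TWOEXP\ lower bounds in Section~\ref{sec:lower}.

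For $\varphi\in\DHSS$, let $c_R$ be one plus the largest $|c|$ in a constraint on $B,\Bb,D,\Db$, the relations that move the right endpoint. Define $c_L$ likewise for $E,\Eb,D,\Db$. Each is $1$ if there is no such constraint. Let $c_{\min}$ and $c_{\max}$ be the smaller and the larger of $c_L,c_R$.

\head{Step formulas.} It is convenient to replace constraints by unit steps. \emph{Step formulas} are given by
\[
\theta::=\top\mid p^\bullet\mid\neg\theta\mid\theta\wedge\theta\mid\dm{X}\theta\mid\st{X}\theta
\qquad(p\in\AP,\ X\in\{B,\Bb,E,\Eb\}).
\]
Here $p^\bullet$ holds at $[i,j]$ iff $i=j$ and $p\in w(i)$. The formula $\st{X}\theta$ holds at $I$ iff $\theta$ holds at some $J$ with $I\,X\,J$ whose length differs from $|I|$ by one. We use four parameters of a step formula $\theta$:
\begin{itemize}
\item $m$ is the number of its distinct subformulas, and $u$ is the number of those of the form $\dm{X}\psi$;
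\item $r=r(\theta)$ is the largest number of operators $\st{B},\st{\Bb}$ on a branch of its syntax tree, and $\ell=\ell(\theta)$ is the same for $\st{E},\st{\Eb}$.
\end{itemize}
The following translation is proved in Appendix~\ref{app:step}. Note that $u$ does not depend on the constants.

\begin{proposition}\label{prop:step}
Given $\varphi\in\DHSS$, one can construct in time polynomial in $\|\varphi\|$ and $c_{\max}$ a step formula that holds at the same intervals of every trace, and for which $m=O(\|\varphi\|c_{\max}^2)$, $u=O(\|\varphi\|)$, $r\le\|\varphi\|c_R$ and $\ell\le\|\varphi\|c_L$.
\end{proposition}

\section{Decision procedures for $\DHSS$}\label{sec:upper}

In this section, we translate $\DHSS$ into nondeterministic B\"uchi automata. We say that an automaton has \emph{description size} $s$ if its states are bit strings of length at most $s$, and its initial states, accepting states and transitions can be recognized in space $s$.

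\begin{theorem}\label{thm:aut}
For every $\varphi\in\DHSS$, the language $\Lang(\varphi)$ is accepted by a B\"uchi automaton, uniformly constructed from $\varphi$, of description size $\bigl(c_{\max}\cdot2^{\|\varphi\|^3c_{\min}}\bigr)^{O(1)}$.
\end{theorem}

\subsection{Rows and columns of the truth table}

Fix a step formula $\theta$ with parameters $m,u,r,\ell$. In this subsection a word may be indexed by any non-empty set $P$ of consecutive integers, so that words can be reflected. The \emph{truth table} of the word assigns to each interval $[i,j]$ of $P$ the set $T(i,j)$ of subformulas of $\theta$ that hold there. For $t\in P$,
\begin{itemize}
\item the \emph{$t$-tail} of row $i\le t$ is the sequence $(T(i,j))_{j\ge t}$;
\item the \emph{$t$-head} of column $j\ge t$ is the sequence $(T(i,j))_{i\le t}$.
\end{itemize}
A row of $\dm{E}\chi$ depends on a \emph{set} of rows of $\chi$, which suggests an exponential loss for each such modality. Along a single word, however, these sets form a chain under inclusion, and so there are only linearly many of them. The next lemma applies this observation to all subformulas at once.

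\begin{lemma}\label{lem:count}
For every word and every $t\in P$, there are at most $r+1+4^{(u+1)^2(\ell+1)}$ distinct $t$-tails, and at most $\ell+1+4^{(u+1)^2(r+1)}$ distinct $t$-heads.
\end{lemma}

\begin{proof}
Reflect the word by $i\mapsto-i$, and exchange $B$ with $E$ and $\Bb$ with $\Eb$. This exchanges tails with heads and $r$ with $\ell$, so it suffices to count tails.

Let $t_0=t-r$ and $Q=\{i\in P\mid i<t_0\}$. At most $r+1$ rows $i\le t$ lie outside $Q$. We count the tails of the rows in $Q$, assuming $Q\ne\emptyset$. For a subformula $\psi$, put $t_\psi=t_0+r(\psi)\le t$. For $i\in Q$, let $\psi[i]$ be the sequence of truth values of $\psi$ at the intervals $[i,j]$ with $j\ge t_\psi$.

The \emph{rank} of $\psi$ is the nesting depth of $\dm{E}$ and $\dm{\Eb}$ in $\psi$; it is at most $u$. The \emph{$k$-profile} of $i$ is the tuple of all $\psi[i]$ with $\psi$ of rank at most $k$. Let $N_k$ be the number of $k$-profiles occurring in $Q$, so that $N_{-1}=1$. The $u$-profile of a row determines its $t$-tail. Finally, the \emph{signature} $\sigma(i)$ is the set of subformulas $\dm{B}\chi$ that hold at $[i,t_\chi]$. There are at most $2^u$ signatures.

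Fix $k\ge0$. Mark a position of $Q$ if it is the first or the last occurrence in $Q$ of its $(k-1)$-profile. There are at most $2N_{k-1}$ marks. They include $\max Q$, and $\min Q$ if it exists. A \emph{gap} is a maximal set of consecutive unmarked positions of $Q$. Each gap is followed by a mark, so there are at most $2N_{k-1}$ gaps. Moreover:
\begin{itemize}
\item[$(*)$] If $i$ and $i'$ lie in the same gap, then the same $(k-1)$-profiles occur in $Q$ strictly to the right of $i$ and of $i'$. The same holds to the left.
\end{itemize}
Indeed, a profile occurs to the right of $i$ iff its last occurrence does, and that occurrence is outside the gap. On the left we use the first occurrence. A profile with no first occurrence appears to the left of every position.

\smallskip\noindent\emph{Claim.} Let $\psi$ have rank at most $k$. Suppose that all the positions $i+e$ and $i'+e$ with $|e|\le\ell(\psi)$ lie in one gap, and that $\sigma(i+e)=\sigma(i'+e)$ for these $e$. Then $\psi[i]=\psi[i']$.

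\smallskip
We prove the claim by induction on $\psi$.
\begin{itemize}
\item The case of $\top$ is trivial, and $p^\bullet$ is false at $[i,j]$ because $i<t_0\le j$.
\item For a Boolean combination $\psi$, each argument $\chi$ has $t_\chi\le t_\psi$ and $\ell(\chi)\le\ell(\psi)$, so the induction hypothesis applies.
\item If $\psi$ is $\st{B}\chi$, $\st{\Bb}\chi$ or $\dm{\Bb}\chi$, then $\chi[i]$ determines $\psi[i]$. In the first case this uses $t_\psi=t_\chi+1$.
\item The formula $\dm{B}\chi$ holds at $[i,j]$, with $j\ge t_\chi$, iff it belongs to $\sigma(i)$ or $\chi$ holds at some $[i,j']$ with $t_\chi\le j'<j$. So $\sigma(i)$ and $\chi[i]$ determine $\psi[i]$.
\item If $\psi$ is $\st{E}\chi$ or $\st{\Eb}\chi$, then $\psi[i]$ is $\chi[i+1]$ or $\chi[i-1]$, respectively. As $\ell(\chi)=\ell(\psi)-1$, the induction hypothesis applies to the shifted pair of positions.
\item If $\psi=\dm{E}\chi$, then $\chi$ has rank at most $k-1$. For $j\ge t_\psi=t_\chi$, the formula $\psi$ holds at $[i,j]$ iff $\chi$ holds at some $[a,j]$ with either $t_0\le a\le j$, or $a\in Q$ and $a>i$. The first alternative does not involve $i$. The second depends only on the set of $(k-1)$-profiles to the right of $i$, so $(*)$ applies. For $\dm{\Eb}\chi$, all positions to the left of $i$ belong to $Q$, and $(*)$ applies again.
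\end{itemize}
This proves the claim.

At most $2N_{k-1}(2\ell+1)$ positions of $Q$ are within distance $\ell$ of a mark. For every other $i\in Q$, the interval $[i-\ell,i+\ell]$ lies in a gap. By the claim, this gap and $2\ell+1$ signatures determine the $k$-profile of $i$. Hence
\[
N_k\le2N_{k-1}\bigl(2\ell+1+2^{u(2\ell+1)}\bigr)\le N_{k-1}\cdot2^{(u+1)(2\ell+1)+1}\le N_{k-1}\cdot4^{(u+1)(\ell+1)} .
\]
Applying this for $k=0,\ldots,u$ gives $N_u\le4^{(u+1)^2(\ell+1)}$.
\end{proof}

\subsection{From truth tables to automata}

We now return to traces.

\head{Characterization of the truth table.} An \emph{atom} is a set of subformulas of $\theta$ that respects $\top$ and the Boolean connectives. For $X\in\{B,E\}$ and atoms $S,S'$, write $S\to_XS'$ if $S'$ contains no $p^\bullet$ and, for all subformulas of the forms shown,
\[
\begin{array}{ll}
\st{X}\psi\in S'\Leftrightarrow\psi\in S,\qquad & \dm{X}\psi\in S'\Leftrightarrow\{\psi,\dm{X}\psi\}\cap S\ne\emptyset,\\[2pt]
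\st{\Xb}\psi\in S\Leftrightarrow\psi\in S',& \dm{\Xb}\psi\in S\Leftrightarrow\{\psi,\dm{\Xb}\psi\}\cap S'\ne\emptyset .
\end{array}
\]
These relations describe the addition of one point at the right end ($B$) or at the left end ($E$) of an interval.

An atom is a \emph{point atom for} $a\subseteq\AP$ if it contains exactly those subformulas $p^\bullet$ with $p\in a$, and no formula whose main operator is $\st{B}$, $\st{E}$, $\dm{B}$ or $\dm{E}$. It is \emph{initial} if it contains no formula whose main operator is $\st{\Eb}$ or $\dm{\Eb}$. An \emph{eventuality} is a subformula $\eta=\dm{\Bb}\psi$. An atom $S$ \emph{fulfils} $\eta$ if $\psi\in S$ or $\eta\notin S$. The next lemma is proved in Appendix~\ref{app:table}.

\begin{lemma}\label{lem:table}
A map $T$ from the intervals of $\Nat$ to atoms is the truth table of a trace $w$ iff the following hold for all $i\le j$.
\begin{itemize}
\item[\rm(T1)] $T(i,i)$ is a point atom for $w(i)$, and $T(0,j)$ is initial.
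\item[\rm(T2)] $T(i,j)\to_BT(i,j+1)$, and $T(i+1,j)\to_ET(i,j)$ if $i<j$.
\item[\rm(T3)] Each eventuality is fulfilled by $T(i,j')$ for infinitely many $j'$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{prop:aut}
Suppose that there are at most $K$ distinct $t$-tails for all traces and all $t$, or at most $K$ distinct $t$-heads for all traces and all $t$. Then $\Lang(\theta)$ is accepted by a B\"uchi automaton of description size polynomial in $K$ and $m$.
\end{proposition}

\begin{proof}
A \emph{frame} is a tuple $(U,\lambda,G,d)$, where $U\subseteq\{1,\ldots,K\}$, $\lambda$ labels the elements of $U$ by atoms, $G\subseteq U\times U$, and $d\in U$. It takes $O(K^2+Km)$ bits. On input $w$, the automaton guesses frames $(U_t,\lambda_t,G_t,d_t)$ for $t=0,1,\ldots$, and checks that $\theta\in\lambda_0(d_0)$ and that each $\lambda_t(d_t)$ is a point atom for $w(t)$.

We give further conditions with two properties: any guess satisfying them yields a table satisfying (T1)--(T3) with $T(0,0)=\lambda_0(d_0)$, and the truth table of $w$ yields such a guess. By Lemma~\ref{lem:table}, the automaton then accepts $\Lang(\theta)$. Liveness is checked by variants of the breakpoint construction of Miyano and Hayashi~\cite{MH84}.

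\smallskip\noindent\emph{Few tails.} The automaton also guesses elements $o_t\in U_t$ and maps $f_t:U_t\to U_{t+1}$, subject to the following.
\begin{itemize}
\item[(R1)] $o_0=d_0$, $o_{t+1}=f_t(o_t)$, and $\lambda_t(o_t)$ is initial.
\item[(R2)] $\lambda_t(x)\to_B\lambda_{t+1}(f_t(x))$ for all $x\in U_t$.
\item[(R3)] $(d_{t+1},f_t(d_t))\in G_{t+1}$. If $(x,y)\in G_t$, then $\lambda_t(x)\to_E\lambda_t(y)$ and $(f_t(x),f_t(y))\in G_{t+1}$.
\item[(R4)] For every $x\in U_t$, each eventuality is fulfilled by the label of one of $x$, $f_t(x)$, $f_{t+1}(f_t(x)),\ldots$
\end{itemize}
Given such a guess, let $x_{i,j}=f_{j-1}\cdots f_i(d_i)$ and $T(i,j)=\lambda_j(x_{i,j})$. Then $x_{0,j}=o_j$, which gives (T1). Induction on $j$ shows that $(x_{i+1,j},x_{i,j})\in G_j$ for $i<j$, so (R2) and (R3) give (T2). Condition (R4) gives (T3).

Conversely, take the truth table, and let $U_t$ be the set of its $t$-tails, numbered arbitrarily. Let $\lambda_t$ return the first entry of a tail, and let $f_t$ delete that entry. Let $d_t$ and $o_t$ be the tails of rows $t$ and $0$. Let $G_t$ consist of the pairs formed by the tails of rows $i+1$ and $i$, for $i<t$. Then (R1)--(R4) follow from (T1)--(T3).

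Conditions (R1)--(R3) involve only two consecutive frames. For (R4), the automaton stores a set $Z_t$ of pending pairs $(x,\eta)$, with $Z_0=\emptyset$. If $Z_t=\emptyset$, it takes all pairs $(y,\eta)$ with $y\in U_{t+1}$ and $\eta$ an eventuality. Otherwise it takes the pairs $(f_t(x),\eta)$ with $(x,\eta)\in Z_t$. It obtains $Z_{t+1}$ by discarding the pairs $(y,\eta)$ for which $\lambda_{t+1}(y)$ fulfils $\eta$. Then (R4) holds iff $Z_t=\emptyset$ infinitely often.

\smallskip\noindent\emph{Few heads.} Now the maps go backwards, $g_t:U_{t+1}\to U_t$. They define a forest on the nodes $(t,x)$ with $x\in U_t$, in which $(t,g_t(y))$ is the parent of $(t+1,y)$. Call the nodes $(t,d_t)$ \emph{diagonal}. The conditions are as follows.
\begin{itemize}
\item[(C1)] All labels at level $0$ are initial, and every non-diagonal node has a child.
\item[(C2)] $\lambda_{t+1}(y)\to_E\lambda_t(g_t(y))$ for all $y\in U_{t+1}$.
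\item[(C3)] $(d_t,g_t(d_{t+1}))\in G_t$. If $(x,y)\in G_t$, then $\lambda_t(x)\to_B\lambda_t(y)$. If $(x,y)\in G_{t+1}$, then $(g_t(x),g_t(y))\in G_t$.
\item[(C4)] Every node has a diagonal descendant, possibly itself.
\item[(C5)] For every $t$ and every eventuality $\eta$, some node of level $t$ whose label fulfils $\eta$ lies on an infinite branch.
\end{itemize}
Given such a guess, let $y_{i,j}=g_i\cdots g_{j-1}(d_j)$ and $T(i,j)=\lambda_i(y_{i,j})$. Then (T1) holds. Downward induction on $i$ shows that $(y_{i,j},y_{i,j+1})\in G_i$, so (C2) and (C3) give (T2). By (C4), a node on an infinite branch has diagonal descendants at arbitrarily large levels. So (C5) gives (T3).

Conversely, let $U_t$ be the set of $t$-heads of the truth table. Let $\lambda_t$ return the last entry of a head, and let $g_t$ delete the last entry of a $(t+1)$-head. Let $d_t$ be the head of column $t$. Let $G_t$ consist of the pairs formed by the heads of columns $j$ and $j+1$, for $j\ge t$. The $t$-head of column $j$ is an ancestor of $(j,d_j)$. This and (T1)--(T2) give (C1)--(C4). By (T3), for each $\eta$ some $t$-head whose label fulfils $\eta$ is shared by infinitely many columns. It has infinitely many descendants, and K\"onig's lemma gives (C5).

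Conditions (C1)--(C3) are again local. For (C5), the automaton guesses sets $Y_t\subseteq U_t$ with $Y_t\subseteq g_t(Y_{t+1})$, such that each eventuality is fulfilled by a label in $Y_t$. For (C4), it guesses sets $Z_t\subseteq U_t$, with $Z_0=\emptyset$. If $Z_t=\emptyset$, then $Z_{t+1}=U_{t+1}$; otherwise it requires $Z_t\setminus\{d_t\}\subseteq g_t(Z_{t+1})$. It accepts if $Z_t=\emptyset$ infinitely often. In an accepting run there are infinitely many levels all of whose nodes have a diagonal descendant, and (C1) extends this to all nodes. Conversely, if (C4) holds, then after each reset the sets $Z_t$ can follow one finite path from each node to a diagonal descendant.

In both constructions a state consists of a frame and $O(Km)$ further bits. A transition is checked by enumerating the possible maps $f_t$ or $g_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Translate $\varphi$ by Proposition~\ref{prop:step}. In Lemma~\ref{lem:count}, use the bound on tails if $c_L\le c_R$, and the bound on heads otherwise. In both cases we obtain $K\le\|\varphi\|c_{\max}+2^{O(\|\varphi\|^3c_{\min})}$. Now apply Proposition~\ref{prop:aut}.
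\end{proof}

\head{Upper bounds in Theorem~\ref{thm:main}.} Non-emptiness of a B\"uchi automaton is checked by guessing a reachable accepting cycle while storing a constant number of states. For MC, we apply this test to the product of $\Ku$ with the automaton for $\neg\varphi$. By Savitch's theorem, both problems are decidable in space polynomial in the bound of Theorem~\ref{thm:aut} and in the size of $\Ku$. That bound is at most doubly exponential in the size of $\varphi$. It is singly exponential if constants are written in unary. It is also singly exponential if $\cX\subseteq\{B,\Bb\}$ or $\cX\subseteq\{E,\Eb\}$, since then $c_{\min}=1$.

Bozzelli and Peron give linear-time translations in both directions between $\HS$ and their one-variable hybrid logic $\mathsf{SHL}_1$~\cite[Section~5]{BP22}. So we also obtain the following.

\begin{corollary}
Over traces, satisfiability and MC are \EXP-complete for $\HS$, for $\mathsf{SHL}_1$, and for the $\mathsf{AB\overline{B}}$ fragment of $\DHSS$ with equality constraints allowed.
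\end{corollary}

\section{\TWOEXP-hardness for constraints on both endpoints}\label{sec:lower}

Every set $\cX$ in item~2 of Theorem~\ref{thm:main} includes one of the six sets in the next theorem. The case $\{B,E\}$ is due to~\cite{BP22}. We adapt the encoding used there so that one reduction covers all six.

\begin{theorem}\label{thm:lower}
Satisfiability and MC for monotonic $\DHS[\cX]$ are \TWOEXP-hard if $\cX$ is one of $\{B,E\}$, $\{B,\Eb\}$, $\{\Bb,E\}$, $\{\Bb,\Eb\}$, $\{D\}$, $\{\Db\}$.
\end{theorem}

We reduce from the tiling problem with $h=2$. Put $N=2^n$, so that the grid has $2^N$ columns.

\head{Encoding of grids.} We use the alphabet $\Sigma=\cT\cup\{\#,\$,0,1,\hat0,\hat1\}$, whose letters serve as propositions. A \emph{block} is a word $\#\,x\,a_1\cdots a_n\,d$. It has an \emph{index bit} $x\in\{\hat0,\hat1\}$, a binary \emph{address} $a_1\cdots a_n$, and a tile $d$. A \emph{cell} consists of $N$ blocks with addresses $0,\ldots,N-1$ and a common tile. Its \emph{index} is the number spelled by its index bits, most significant first. A cell has length $M=N(n+3)$, and $M$ has $O(n)$ bits.

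An $\LTL$ formula $\fm{Form}$ of polynomial size expresses the following conditions.
\begin{itemize}
\item The trace is a non-empty finite sequence of cells followed by $\$^\omega$.
\item The first cell has index $0$ and tile $d_{\fm{in}}$. The last cell has index $2^N-1$ and tile $d_{\fm{acc}}$.
\item The tiles of two consecutive cells are in $H$, unless the second cell has index $0$.
\end{itemize}
On such traces, $\LTL$ formulas $\fm{first}$ and $\fm{last}$ of polynomial size recognize the first and the last position of a cell. With $\mathsf{X}$ and $\mathsf{U}$ denoting next and until, put
\[
\fm{bit}=\hat0\vee\hat1,\quad
\fm{row}=\fm{first}\wedge(\neg\hat1\,\mathsf{U}\,\fm{last}),\quad
\fm{carry}=\mathsf{X}(\neg\hat0\,\mathsf{U}\,\fm{last}),\quad
\fm{tile}_d=(\neg\textstyle\bigvee\cT)\,\mathsf{U}\,d .
\]
We identify $\LTL$ formulas with their translations into $\HS$.

\head{Construction of the formula.} Define
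\[
\begin{array}{l}
\fm{One}(\alpha)=\dm{E}\fm{left}(\alpha)\wedge\neg\dm{E}\bigl(\fm{left}(\alpha)\wedge\dm{E}\fm{left}(\alpha)\bigr),\\[2pt]
\fm{Pair}=\fm{left}(\fm{bit})\wedge\fm{right}(\fm{bit})\wedge\bigwedge_{k=1}^n\bigl(\fm{left}(\mathsf{X}^k1)\leftrightarrow\fm{right}(\mathsf{X}^k1)\bigr),\\[2pt]
\fm{Opp}=\neg\bigl(\fm{left}(\hat1)\leftrightarrow\fm{right}(\hat1)\bigr).
\end{array}
\]
At $[i,j]$, the formula $\fm{One}(\alpha)$ says that exactly one of the positions $i+1,\ldots,j$ satisfies $\alpha$. The formula $\fm{Pair}$ says that the endpoints are the index bits of two blocks with equal addresses, and $\fm{Opp}$ says that these bits differ. From $[0,0]$, the operator $[A][A]$ ranges over all intervals. Hence
\[
\fm{Inc}=[A][A]\Bigl(\bigl(\fm{Pair}\wedge\fm{One}(\fm{first})\bigr)\to\bigl(\fm{Opp}\leftrightarrow\fm{left}(\fm{carry})\bigr)\Bigr)
\]
says that the indices of consecutive cells increase by one modulo $2^N$. The traces satisfying $\fm{Form}\wedge\fm{Inc}$ thus encode, row by row, the grids that meet all requirements except possibly the vertical one.

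For the vertical requirement, choose $\alpha$, $\beta$ and an operator $\Diamond$ according to $\cX$:
\[
\begin{array}{c|c|c|l}
\cX&\alpha&\beta&\Diamond\\\hline
\{B,E\}&\fm{first}&\fm{last}&\dm{E}_{\Delta>-M}\dm{B}_{\Delta>-M}\\
\{B,\Eb\}&\fm{last}&\fm{last}&\dm{\Eb}_{\Delta<M}\dm{B}_{\Delta>-M}\\
\{\Bb,E\}&\fm{first}&\fm{first}&\dm{E}_{\Delta>-M}\dm{\Bb}_{\Delta<M}\\
\{\Bb,\Eb\}&\fm{last}&\fm{first}&\dm{\Eb}_{\Delta<M}\dm{\Bb}_{\Delta<M}\\
\{D\}&\fm{first}&\fm{last}&\dm{D}_{\Delta>-M}\\
\{\Db\}&\fm{last}&\fm{first}&\dm{\Db}_{\Delta<M}
\end{array}
\]
An interval satisfies $\fm{Adj}=\fm{left}(\alpha)\wedge\fm{right}(\beta)\wedge\fm{One}(\fm{row})$ iff it joins the $\alpha$-position of a cell $C$ to the $\beta$-position of a cell $C'$ in the next row. We claim that $\Diamond(\fm{Pair}\wedge\fm{Opp})$ holds at such an interval iff $C$ and $C'$ have different indices.

The operator $\Diamond$ moves each endpoint by less than $M$ positions towards the other end of its cell. The endpoints therefore stay in $C$ and $C'$, which proves one implication. For the other, a bit at which the indices differ has the same offset $o$ in both cells, with $1\le o\le M-2$. Each endpoint reaches it by a move of $o$ or $M-1-o$ positions, and both numbers lie between $1$ and $M-1$. For $D$ and $\Db$, one endpoint moves by $o$ and the other by $M-1-o$, so the length changes by exactly $M-1$. This proves the claim.

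The vertical requirement is therefore expressed by
\[
\fm{Col}=[A][A]\Bigl(\bigl(\fm{Adj}\wedge\neg\Diamond(\fm{Pair}\wedge\fm{Opp})\bigr)\to\bigvee_{(d,d')\in V}\bigl(\fm{left}(\fm{tile}_d)\wedge\fm{right}(\fm{tile}_{d'})\bigr)\Bigr).
\]
The monotonic formula $\varphi=\fm{Form}\wedge\fm{Inc}\wedge\fm{Col}$ is computable in polynomial time. A tiling exists iff $\varphi$ is satisfiable, iff $\Lang(\Ku_{\Sigma,\#})\not\subseteq\Lang(\neg\varphi)$. This proves Theorem~\ref{thm:lower} and completes the proof of Theorem~\ref{thm:main}.

\section{\TOWER-completeness under the state-based semantics}\label{sec:state}

In the state-based semantics~\cite{MMMPP16,BMMPS19a}, intervals are the non-empty finite paths of $\Ku$. A proposition holds on a path if it labels all of its states. The modalities $\dm{B}$ and $\dm{E}$ select a non-empty proper prefix and suffix. The modalities $\dm{\Bb}$ and $\dm{\Eb}$ select \emph{any} path that properly extends the current one to the right and to the left, respectively. The other modalities are definable from these four. MC asks whether every finite path from the initial state satisfies the formula.

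\begin{theorem}\label{thm:state}
Under the state-based semantics, MC for $\HS$ is \TOWER-complete. It is $h$-\EXP-hard under polynomial-time reductions for every fixed $h\ge1$.
\end{theorem}

Membership in \TOWER\ is known in substance~\cite{MMMPP16}: the paths satisfying a subformula form a regular language, and each operator costs at most one exponential in the size of a deterministic automaton. We prove hardness by a reduction from the tiling problem with parameters $n$ and $h$. Put $W_k=\fm{tow}(k,n)$.

The Kripke structure will be a complete graph $\Ku_{\Sigma,a}$, so formulas are evaluated on words in $\Sigma^+$. For a set of letters $Y$, let
\[
\fm{beg}(Y)=\fm{left}(\textstyle\bigvee Y),\qquad\fm{end}(Y)=\fm{right}(\bigvee Y),\qquad\fm{has}(Y)=\dm{\fm{sub}}(\fm{pt}\wedge\bigvee Y).
\]
The formula $\neg\dm{\fm{sub}}(\neg\fm{pt}\wedge\fm{beg}(Y)\wedge\fm{end}(Y'))$ says that no letter of $Y$ precedes a letter of $Y'$. Hence we can also say that exactly one letter of $Y$ occurs. We can likewise require or forbid a prefix, suffix or infix of length at most three. We state conditions of these kinds in words.

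The difficulty is to compare two counters at the ends of a long word. One would like to attach marked copies of them, but an extension forgets where the original word began and ended. We therefore require the extension to continue a non-decreasing sequence of counters. The marked counters then give a lower bound on the left counter and an upper bound on the right one. This suffices to test inequalities, and two such tests give equality.

\head{Nested counters.} The sets of \emph{labels} are $\Lambda_k=\{0,1\}$ for $k<h$, $\Lambda_h=\cT$, and a singleton $\Lambda_{h+1}$. The alphabet $\Sigma$ has $n$ \emph{digits} $0,\ldots,n-1$, of level $0$. For each $0\le k\le h+1$ it also has the following letters of level $k$:
\begin{itemize}
\item opening and closing \emph{brackets} $\op_k^b$ and $\cl_k^b$, for $b\in\Lambda_k$, which form the sets $O_k$ and $C_k$;
\item three \emph{links} $\#_k$, $\lft_k$, $\rgt_k$, of which the last two are called \emph{markers}.
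\end{itemize}
A \emph{$0$-entry} with label $b$ and address $a$ is a word $\op_0^b\,a\,\cl_0^b$, where $a$ is a digit. A \emph{$(k+1)$-entry} with label $b$ is a word
\[
\op_{k+1}^b\;e_0\,\#_k\,e_1\,\#_k\cdots\#_k\,e_{W_k-1}\;\cl_{k+1}^b ,
\]
where each $e_a$ is a $k$-entry with address $a$. For $k<h$, its address is the binary number spelled by the labels of $e_0,e_1,\ldots$, most significant first. Thus, for $k\le h$, the addresses of $k$-entries are exactly $0,\ldots,W_k-1$. An $(h+1)$-entry encodes a row of the grid. A $k$-entry contains no markers, and its only letters of level at least $k$, apart from digits, are its two outer brackets.

A \emph{$k$-list} is a non-empty sequence of $k$-entries separated by single links of level $k$. For $k\le h$, it is a \emph{$k$-chain} if the address increases by one across each $\#_k$ and is unchanged across each marker.

A \emph{$k$-pair} $(\alpha,\beta)$ is either $(\lft_k,\rgt_k)$, or $(z,z)$ for a link $z$ of level $k$. An \emph{$(\alpha,\beta)$-bridge} is a word whose first letter is its only $\alpha$, whose last letter is its only $\beta$, and which has no marker of level below $k$. In particular, the only $(z,z)$-bridge is $z$.

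Let $(\alpha,\beta)$ be a $(k+1)$-pair. Consider a word $e\mu e'$, where $e,e'$ are $(k+1)$-entries and $\mu$ is an $(\alpha,\beta)$-bridge. A \emph{window with addresses $(a,b)$} is the infix of such a word that runs from the start of the $k$-entry of address $a$ in $e$ to the end of the $k$-entry of address $b$ in $e'$.

\begin{lemma}\label{lem:state}
One can construct $\HS$ formulas with the following properties, for $0\le k\le h$.
\begin{enumerate}
\item $\fm{Ent}_k$ defines the $k$-entries, and $\fm{Ent}_{h+1}$ defines the $(h+1)$-entries.
\item Let $s\in\{-1,0,1\}$ and let $(\alpha,\beta)$ be a $k$-pair. If $e,e'$ are $k$-entries with addresses $a,a'$ and $\mu$ is an $(\alpha,\beta)$-bridge, then $\fm{Cmp}_k^s[\alpha,\beta]$ holds on $e\mu e'$ iff $a'=a+s$.
\item For a $(k+1)$-pair $(\alpha,\beta)$, the formula $\fm{Same}_k[\alpha,\beta]$ holds on a window with addresses $(a,b)$ iff $a=b$.
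\end{enumerate}
The total number of distinct subformulas is polynomial in $n$, $h$ and $|\cT|$.
\end{lemma}

\begin{proof}
The formula $\fm{Ent}_0$ lists the $0$-entries, and $\fm{Cmp}_0^s$ inspects the second and the penultimate letter. Given $\fm{Ent}_k$ and the formulas $\fm{Cmp}_k^s$, we construct $\fm{Ent}_{k+1}$, then $\fm{Same}_k$, and then, if $k<h$, the formulas $\fm{Cmp}_{k+1}^s$. Call a word \emph{$k$-delimited} if it starts in $O_k$ and ends in $C_k$.

\smallskip\noindent\emph{Step 1: lists and chains.} Fix words $v,v'$ of length at most two, possibly empty, over letters of level above $k$. The words $vyv'$ with $y$ a $k$-list are defined by the following conditions.
\begin{itemize}
\item[(a)] The word has a prefix in $vO_k$ and a suffix in $C_kv'$, and no $k$-delimited infix contains a letter of level above $k$.
\item[(b)] Each link of level $k$ directly follows a letter of $C_k$ and directly precedes a letter of $O_k$.
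\item[(c)] Each $k$-delimited infix without links of level $k$ satisfies $\fm{Ent}_k$.
\end{itemize}
These conditions are clearly necessary. Conversely, (a) and (b) show that the word is $vyv'$, where the links of level $k$ cut $y$ into $k$-delimited pieces. By (c), these pieces are $k$-entries. To make $y$ a $k$-chain, add:
\begin{itemize}
\item[(d)] Each $k$-delimited infix with exactly one link $z$ of level $k$ satisfies $\fm{Cmp}_k^1[z,z]$ if $z=\#_k$, and $\fm{Cmp}_k^0[z,z]$ otherwise.
\end{itemize}

\noindent\emph{Step 2: entries.} The formula $\fm{Ent}_{k+1}$ says that, for some label $b$, the word is $\op_{k+1}^b\,y\,\cl_{k+1}^b$, where $y$ is a $k$-chain without markers. It also requires two infixes that are $k$-entries with addresses $0$ and $W_k-1$. For $k=0$, these addresses are recognized by their digits. For $k>0$, they are recognized by the absence of $\op_{k-1}^1$ and of $\op_{k-1}^0$, respectively.

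\smallskip\noindent\emph{Step 3: windows.} Fix a $(k+1)$-pair $(\alpha,\beta)$. By Step~1, there is a formula $\fm{Shape}$ expressing the following.
\begin{itemize}
\item[(i)] Each of $\alpha,\beta,\lft_k,\rgt_k$ occurs exactly once, and no marker of level below $k$ occurs.
\item[(ii)] Some prefix has the form $y\,\cl\,\alpha$ and some suffix has the form $\beta\,\op\,y'$, where $y,y'$ are $k$-chains, $\cl\in C_{k+1}$ and $\op\in O_{k+1}$.
\item[(iii)] No link of level $k$ precedes $\lft_k$, and none follows $\rgt_k$.
\end{itemize}
For $s\in\{-1,0\}$, put
\[
\fm{Ext}^s=\dm{\Eb}\dm{\Bb}\bigl(\fm{Shape}\wedge\fm{Cmp}_k^s[\lft_k,\rgt_k]\bigr).
\]
We claim that $\fm{Ext}^s$ holds on a window $x$ with addresses $(a,b)$ iff $b\le a+s$. We can then take $\fm{Same}_k[\alpha,\beta]=\fm{Ext}^0\wedge\neg\fm{Ext}^{-1}$. To prove the claim, write
\[
x=q\,\cl\,\mu\,\op\,q',\qquad q=e_a\#_k\cdots\#_ke_{W_k-1},\qquad q'=e'_0\#_k\cdots\#_ke'_b .
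\]

Suppose that $vxv'$ satisfies $\fm{Shape}\wedge\fm{Cmp}_k^s[\lft_k,\rgt_k]$, with $v,v'$ non-empty. By (i), its only occurrences of $\alpha$ and $\beta$ are those in $\mu$. By (ii), $vq$ and $q'v'$ are therefore $k$-chains. In a chain, brackets of level $k$ occur only at the ends of entries. So $e_a$ is an entry of the chain $vq$, and it is not the first one. The first entry $f$ of this chain has an address $a^*\le a$. It is followed by the first link of level $k$ in the whole word, which is $\lft_k$ by (i) and (iii). Symmetrically, the last entry $f'$ of $q'v'$ has an address $b^*\ge b$ and is preceded by $\rgt_k$. By (i), $vxv'=f\mu'f'$ for a $(\lft_k,\rgt_k)$-bridge $\mu'$. Hence $b^*=a^*+s$, and so $b\le a+s$.

Conversely, suppose that $b\le a+s$, so that $0\le a+s<W_k$. Choose a $k$-entry $f_i$ for each address $i$, and put
\[
v=e_a\,\lft_k,\qquad v'=\#_k\,f_{b+1}\cdots\#_k\,f_{a+s}\;\rgt_k\,f_{a+s},
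\]
where the part before $\rgt_k$ is empty if $b=a+s$. The bridge $\mu$ has no marker of level at most $k$, so $vxv'$ satisfies $\fm{Shape}$. It consists of $e_a$, a $(\lft_k,\rgt_k)$-bridge, and $f_{a+s}$. So it also satisfies $\fm{Cmp}_k^s[\lft_k,\rgt_k]$. This proves the claim.

\smallskip\noindent\emph{Step 4: comparisons.} Let $k<h$, let $(\alpha,\beta)$ be a $(k+1)$-pair, and consider a word $e\mu e'$ as in the definition of a window. The letters $\alpha$ and $\beta$ occur only at the ends of $\mu$. The windows of this word are thus exactly its infixes satisfying $\fm{Win}$, where
\[
\begin{array}{l}
\fm{Win}=\fm{beg}(O_k)\wedge\fm{end}(C_k)\wedge\fm{has}(\alpha)\wedge\fm{has}(\beta),\\[2pt]
\fm{Neq}=\bigl(\fm{beg}(\op_k^0)\wedge\fm{end}(\cl_k^1)\bigr)\vee\bigl(\fm{beg}(\op_k^1)\wedge\fm{end}(\cl_k^0)\bigr),\\[2pt]
\fm{Flip}^0=\neg\top,\quad
\fm{Flip}^{1}=\neg\dm{E}\bigl(\fm{beg}(\op_k^0)\wedge\fm{has}(\alpha)\bigr),\quad
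\fm{Flip}^{-1}=\neg\dm{E}\bigl(\fm{beg}(\op_k^1)\wedge\fm{has}(\alpha)\bigr).
\end{array}
\]
On a window with addresses $(a,a)$, the formula $\fm{Neq}$ says that the addresses of $e$ and $e'$ differ in bit $a$. There, $\fm{Flip}^1$ says that all less significant bits of $e$ are $1$, and $\fm{Flip}^{-1}$ says that they are all $0$. So $\fm{Flip}^s$ holds iff adding $s$ changes bit $a$. On the whole word $e\mu e'$, it holds iff adding $s$ overflows or underflows. We can therefore take
\[
\fm{Cmp}_{k+1}^s[\alpha,\beta]=\neg\fm{Flip}^s\wedge[\fm{sub}]\Bigl(\bigl(\fm{Win}\wedge\fm{Same}_k[\alpha,\beta]\bigr)\to\bigl(\fm{Neq}\leftrightarrow\fm{Flip}^s\bigr)\Bigr).
\]
There are four pairs at each level, and each step adds polynomially many subformulas.
\end{proof}

\head{The reduction.} Conditions (a)--(c) use only $\fm{Ent}_k$, so they also define the $(h+1)$-lists. Let $\fm{Til}$ be the conjunction of the following.
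\begin{itemize}
\item The word is an $(h+1)$-list without markers.
\item Its second letter is $\op_h^{d_{\fm{in}}}$, and its penultimate letter is $\cl_h^{d_{\fm{acc}}}$.
\item It has no infix $\cl_h^d\,\#_h\,\op_h^{d'}$ with $(d,d')\notin H$.
\item Every $h$-delimited infix that contains exactly one $\#_{h+1}$ and satisfies $\fm{Same}_h[\#_{h+1},\#_{h+1}]$ starts with $\op_h^d$ and ends with $\cl_h^{d'}$, for some $(d,d')\in V$.
\end{itemize}
The $h$-delimited infixes with exactly one $\#_{h+1}$ are the windows of two consecutive rows. By Lemma~\ref{lem:state}, $\fm{Til}$ therefore defines the encodings of tilings. All of them start with the unique letter $\op$ of $O_{h+1}$. So a tiling exists iff $\Ku_{\Sigma,\op}$ does not satisfy $\neg\fm{Til}$.

The reduction takes polynomial time when repeated subformulas are shared. If $\fm{Til}$ is written out in full, its length is polynomial for fixed $h$ and at most exponential in general. Thus Theorem~\ref{thm:state} holds for both measures of size.

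\section{Conclusion}

We have determined the complexity of satisfiability and MC for every decidable fragment of $\DHS$ obtained by choosing which modalities may carry constraints. Full $\HS$ over traces is \EXP-complete. A second exponential appears exactly when binary constants can control both endpoints of an interval. Under the state-based semantics, the extensions of an interval are no longer confined to one word, and MC becomes \TOWER-complete even without constraints. We have not treated the computation-tree-based semantics, where the past is linear and the future branches. It would be interesting to know whether Lemma~\ref{lem:count} leads to an optimal procedure there as well.

\appendix

\section{Proof of Proposition~\ref{prop:step}}\label{app:step}

We translate each distinct subformula once, from the inside out. A proposition $p$ becomes $\neg\dm{\fm{sub}}(\fm{pt}\wedge\neg p^\bullet)$. For the unconstrained modalities we use the standard equivalences~\cite{Ven90}
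\[
\begin{array}{ll}
\dm{A}\psi\equiv\fm{right}(\psi\vee\dm{\Bb}\psi),\qquad&\dm{\Ab}\psi\equiv\fm{left}(\psi\vee\dm{\Eb}\psi),\\
\dm{L}\psi\equiv\dm{A}(\neg\fm{pt}\wedge\dm{A}\psi),&\dm{\overline{L}}\psi\equiv\dm{\Ab}(\neg\fm{pt}\wedge\dm{\Ab}\psi),\\
\dm{O}\psi\equiv\dm{E}(\neg\fm{pt}\wedge\dm{\Bb}\psi),&\dm{\overline{O}}\psi\equiv\dm{B}(\neg\fm{pt}\wedge\dm{\Eb}\psi),\\
\dm{D}\psi\equiv\dm{B}\dm{E}\psi,&\dm{\Db}\psi\equiv\dm{\Bb}\dm{\Eb}\psi.
\end{array}
\]
Each of these adds $O(1)$ subformulas and no step operators.

Now consider $\dm{X}_{\Delta\sim c}\psi$. The sign of the change in length is determined by $X$. Its absolute value $k$ is at least $1$, and at least $2$ for $D$ and $\Db$. The values of $k$ allowed by the constraint form either a possibly empty subset of $\{1,\ldots,|c|\}$, or a ray $\{k_0,k_0+1,\ldots\}$. In the second case, $k_0\le|c|+1$ for $B,\Bb,E,\Eb$, and $2\le k_0\le|c|+2$ for $D,\Db$.

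For $X\in\{B,\Bb,E,\Eb\}$, a finite set of values gives the disjunction of the formulas $\st{X}^k\psi$. A ray gives $\st{X}^{k_0-1}\dm{X}\psi$.

For $X=D$, put $S_k\psi=\bigvee_{a=1}^{k-1}\st{B}^a\st{E}^{k-a}\psi$. A finite set of values gives the disjunction of the formulas $S_k\psi$. A ray gives $S_{k_0}\dm{\fm{sub}}\psi$. Indeed, $I\,D\,J$ and $|I|-|J|\ge k_0$ hold iff $J\subseteq J'$ for some $J'$ with $I\,D\,J'$ and $|I|-|J'|=k_0$. The case $X=\Db$ is the same, with $\st{\Bb}$, $\st{\Eb}$ and $\dm{\fm{sup}}$.

Each constrained modality thus adds $O(c_{\max}^2)$ subformulas, of which $O(1)$ have the form $\dm{Y}\chi$. Along any branch it adds at most $|c|+1$ steps for each endpoint that $X$ moves, and none for an endpoint that $X$ leaves fixed. The stated bounds follow. \qed

\section{Proof of Lemma~\ref{lem:table}}\label{app:table}

The truth table satisfies (T1) and (T2) by the semantics. It also satisfies (T3): in each row, either $\psi$ holds infinitely often or $\dm{\Bb}\psi$ is eventually false.

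Conversely, assume (T1)--(T3). We show by induction on a subformula $\chi$ that $\chi\in T(i,j)$ iff $\chi$ holds at $[i,j]$. Boolean connectives are handled by the definition of an atom. The cases of $p^\bullet$ and of the step operators follow directly from (T1) and (T2). For $\dm{B}\psi$ and $\dm{E}\psi$ we use an inner induction on $j-i$, starting from the point atoms. For $\dm{\Eb}\psi$ we use an inner induction on $i$, starting from the initial atoms.

Finally, let $\chi=\dm{\Bb}\psi$. If $\psi\in T(i,j')$ for some $j'>j$, then (T2) propagates $\chi$ back to $T(i,j)$. Suppose instead that $\psi\notin T(i,j')$ for all $j'>j$. If $\chi\in T(i,j)$, then (T2) gives $\chi\in T(i,j')$ for all $j'>j$. None of these atoms fulfils $\chi$, which contradicts (T3). \qed

\end{document}
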